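\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\def\om{\omega}
\def\del{\partial}
\def\CM{\mathcal{M}}
\def\mP{\mathcal{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Cone Morse Inequalities and Their Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Clausen, Tang and Tseng bounded the mapping cone cohomology of a closed $\ell$-form $\psi$ in terms of the ranks of a Morse cup product operator $c(\psi)$. We strengthen their upper and lower bounds and prove a converse to their theory. In dimension $n\geq 3$ and for $\ell\geq 2$, we show that for a self-indexing Morse function and a suitable gradient flow, every chain map that induces multiplication by $[\psi]$ is the cup product operator of a form in the class $[\psi]$. For symplectic and $G_2$ forms, among others, it suffices to vary the metric, with the form and the function fixed. This gives a complete list of the relations satisfied by the ranks, and the least possible gap in each cone Morse inequality. In particular, on every closed oriented connected manifold and for every non-zero closed form with $2\leq \ell<n$, some Morse-Smale pair makes the strong cone Morse inequalities equalities in all degrees from $\ell$ to $n-2$, even when no perfect Morse function exists.
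\end{abstract}

\tableofcontents

\section{Introduction}

A closed differential form $\psi$ acts on the de Rham complex by the wedge product, and the mapping cone of this action has a cohomology that depends on $[\psi]$. For the powers of a symplectic form, it is the filtered cohomology of Tsai, Tseng and Yau \cite{TT}. Clausen, Tang and Tseng \cite{CTT,CTT2} gave a Morse model for this cohomology and derived Morse-type inequalities from it.

Once inequalities of Morse type are known, one wants to know whether they can be attained and whether they are the only ones. The model results are the theorem of Smale \cite{Smale2} on minimal Morse functions and the theorem of Farber \cite{Farber} on the Novikov inequalities. Both restrict the fundamental group and require dimension at least six. In this paper we study the same problem for the cone Morse inequalities, where it turns out that the fundamental group plays no role and dimension three is enough.

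\subsection{Cone Morse complex and the known bounds}

Throughout, $M$ is a closed, connected, oriented manifold of dimension $n$, and $\psi$ is a closed form of degree $\ell\geq 1$. For a Morse-Smale pair $(f,g)$, let $(C^\bullet,\del)$ be the real Morse cochain complex, and let $\CM(r,q)\subset M$ be the union of the flow lines of $-\nabla f$ from $r$ to $q$. Following Austin-Braam \cite{AB} and Viterbo \cite{Viterbo}, any $j$-form $\alpha$ defines an operator $c(\alpha)=c_g(\alpha):C^k\to C^{k+j}$ by
\begin{equation}\label{cdef}
c(\alpha)\,q=\sum_{\ind r=\ind q+j}\Big(\int_{\overline{\CM(r,q)}}\alpha\Big)\,r\,.
\end{equation}
The cone Morse complex is the mapping cone of $c(\psi)$. By \cite[Theorem 1.2]{CTT}, it computes the cohomology of the mapping cone of $\psi\wedge$. We write $b_k^\psi$ for the dimension of this cohomology in degree $k$, and set
\[
m_k=\dim C^k,\qquad b_k=\dim H^k_{dR}(M),\qquad v_k=\rk c(\psi)|_{C^k},\qquad r_k=\rk\,[\psi]|_{H^k_{dR}(M)}.
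\]
All sequences are indexed by $\Z$. The rank $\rho_k$ of $\del$ on $C^k$ is determined by the Morse and Betti numbers:
\begin{equation}\label{rho}
m_k=\rho_{k-1}+b_k+\rho_k\,,\qquad \rho_k=\sum_{i=0}^k(-1)^{k-i}(m_i-b_i)\,.
\end{equation}
For two sequences $a$ and $x$, we abbreviate
\[
E_k(a,x)=a_k+a_{k-\ell+1}-x_{k-\ell}-x_{k-\ell+1}\,.
\]
The long exact sequence of the cone gives $b_k^\psi=E_k(b,r)$. The cone Morse inequalities \cite[Theorem 1.3]{CTT} and the accompanying lower bound \cite[Lemma 3.2(c)]{CTT} read
\begin{equation}\label{old}
E_k(b,v)\leq b_k^\psi\leq E_k(m,v)\,,\qquad
Q_j:=\sum_{k=0}^j(-1)^{j-k}\big(E_k(m,v)-b_k^\psi\big)\geq 0\,.
\end{equation}
The gap in the $j$-th strong inequality is $Q_j$, and the gap in the $j$-th weak upper bound is $Q_j+Q_{j-1}$. These gaps vanish when $f$ is perfect \cite[Corollaries 3.3 and 3.5]{CTT}. Zhuang \cite{Zhuang} has since constructed the cone Morse complex analytically. He recovered the inequalities from an identity involving the rank of his instanton differential.

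The ranks $v_k$ depend on the metric and on the representative of $[\psi]$. In \cite[Section 4]{CTT} this is shown on the two-sphere, and Remark 4.6 there suggests improving the bounds by maximizing the $v_k$. This raises three questions. Which operators $c(\psi)$ can occur? Do the ranks satisfy relations other than \eqref{old}? And how small can the gaps be made when $f$ is not perfect?

\subsection{Realization and the complete system of inequalities}

We will answer these questions for $n\geq3$ and $\ell\geq 2$. The first answer requires some terminology.

\begin{defn}\label{defs}
\begin{itemize}
\item[(i)] A linear map $u:C^\bullet\to C^{\bullet+\ell}$ is {\bf admissible} for $\psi$ if $\del u=(-1)^\ell u\del$ and $u$ induces multiplication by $[\psi]$ on $H(C)\cong H_{dR}(M)$.
\item[(ii)] A Morse function $f$ is {\bf ordered} if there are regular values $a_0<\dots<a_{n-1}$ such that the critical points below $a_k$ are exactly those of index at most $k$. We put $L_k=f^{-1}(a_k)$.
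\item[(iii)] The form $\psi$ is {\bf visible} to an ordered $f$ if the $a_k$ can be chosen so that $\psi$ does not pull back to zero on any component of any $L_k$.
\end{itemize}
\end{defn}

Self-indexing functions are ordered, and every Morse function can be replaced by one with the same numbers $m_k$ \cite[Theorem 4.8]{Milnor}. A form that restricts non-trivially to every tangent hyperplane is visible to every ordered function. Examples are the powers $\om^p$, $1\leq p<n/2$, of a symplectic form, and the three-form and four-form of a $G_2$ manifold.

The operator $c(\psi)$ is always admissible, and the cone of any admissible map has cohomology of dimensions $b_k^\psi$. Our first theorem shows that all of these cones are cone Morse complexes.

\begin{thm}\label{Real}
Let $n\geq 3$ and let $f$ be an ordered Morse function on $M$. There is a Morse-Smale metric $g_0$ with the following property. Let $\psi$ be any closed form of degree $\ell\geq 2$, and let $u$ be any admissible map on the Morse complex of $(f,g_0)$.
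\begin{itemize}
\item[(a)] There is an $(\ell-1)$-form $\alpha$ with $u=c_{g_0}(\psi+d\alpha)$.
\item[(b)] If $\psi$ is visible to $f$, there is a Morse-Smale metric $g$, with the same Morse differential as $g_0$, such that $u=c_g(\psi)$.
\end{itemize}
\end{thm}

Turning to the inequalities, we correct the ranks $v_k$ in both directions. Define
\begin{align}
\xi_k&=\max\{\,0,\ v_k-b_{k+\ell}-\rho_{k+\ell-1},\ v_{k+1}-b_{k+1}-\rho_{k+1}\,\}\,,\label{xi}\\
w_k&=\max_{i,j\geq0}\big\{\rk c(\psi)^{i+j+1}|_{C^{k-i\ell}}-\rho_{k-i\ell}-\rho_{k+(j+1)\ell-1}\big\}\,,\label{wk}
\end{align}
and
\[
v_k^-=v_k-\xi_{k-1}-\xi_k\,,\qquad v_k^+=w_k+\rho_k+\rho_{k+\ell-1}\,.
\]
Then $v_k^-\leq v_k\leq v_k^+$, where the second inequality comes from the term $i=j=0$ of \eqref{wk}. The next theorem therefore contains \eqref{old}.

\begin{thm}\label{Ineq}
For every Morse-Smale pair and every closed form of degree $\ell\geq 1$, we have $w_k\leq r_k\leq v_k^-$. Consequently, the following hold.
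\begin{itemize}
\item[(A)] Weak inequalities: for all $k$,
\[E_k(b,v^-)\ \leq\ b_k^\psi\ \leq\ E_k(m,v^+)\,.\]
\item[(B)] Strong inequalities: for all $j\geq0$,
\[\sum_{k=0}^j(-1)^{j-k}E_k(b,v^-)\ \leq\ \sum_{k=0}^j(-1)^{j-k}b_k^\psi\ \leq\ \sum_{k=0}^j(-1)^{j-k}E_k(m,v^+)\,.\]
\end{itemize}
\end{thm}

Both improvements are strict already on $\mathbb{CP}^2$ (Examples \ref{exlow} and \ref{exup}). The new lower bound uses the same data as the old one together with the Morse numbers. The new upper bound uses the Betti numbers and the powers of $c(\psi)$ as additional input. As far as the ranks $v_k$ themselves are concerned, there is nothing further to find.

\begin{thm}\label{Complete}
Let $n\geq3$ and $\ell\geq2$, and let $f$ be ordered. A sequence of integers $(v_k)$ is the rank sequence of $c_g(\psi+d\alpha)$, for some Morse-Smale metric $g$ and some $\alpha$, if and only if for all $k$
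\begin{equation}\label{system}
r_k+\xi_{k-1}+\xi_k\ \leq\ v_k\ \leq\ v_k^{\max}:=\min\{\,m_k,\ m_{k+\ell},\ r_k+\rho_k+\rho_{k+\ell-1}\,\}\,,
\end{equation}
with $\xi$ computed from $v$ by \eqref{xi}. The sequences $v=r$ and $v=v^{\max}$ both occur. The least value of the gap $Q_{k+\ell-1}$ is
\begin{equation}\label{gap}
\max\{\,0,\ \ \rho_{k+\ell-1}-\rho_{k-1}-(b_k-r_k),\ \ \rho_k-\rho_{k+\ell}-(b_{k+\ell}-r_k)\,\}\,,
\end{equation}
and it is attained for all $k$ simultaneously. If $\psi$ is visible to $f$, all of this holds with $\alpha=0$.
\end{thm}

Notice that \eqref{gap} involves only differences of the $\rho_k$. The gaps can thus be closed by \emph{adding} critical points, which never helps in the classical Morse inequalities.

\begin{cor}\label{Exact}
Let $\psi$ be a closed form of degree $2\leq\ell\leq n-1$ that is not identically zero. It is allowed to be exact.
\begin{itemize}
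\item[(a)] Two sequences $(m_k)$ and $(v_k)$ arise from $\psi$ and a Morse-Smale pair on $M$ if and only if $(m_k)$ are the Morse numbers of some function on $M$ and \eqref{system} holds.
\item[(b)] There is a Morse-Smale pair with $Q_j=0$ for all $\ell\leq j\leq n-2$. For this pair, $b_k^\psi=E_k(m,v)$ for all $\ell+1\leq k\leq n-2$.
\item[(c)] If $\psi$ is an exact two-form, the same pair satisfies $b_k=m_k-v_{k-1}$ for all $2\leq k\leq n-2$.
\end{itemize}
\end{cor}

Part (c) says that the bound $b_k\leq m_k-v_{k-1}$ of \cite[Corollary 1.4]{CTT} is attained in these degrees on every $M$, whatever its torsion. The range in (b) cannot be enlarged at either end in general (Example \ref{exrange}). Table \ref{Tab} summarizes the comparison. Apart from Theorem \ref{Ineq}, we claim nothing for $\ell=1$ or for surfaces.

\begin{table}[t]
\begin{center}
\begin{tabular}{c|c|c}
 & Clausen-Tang-Tseng & This paper\\
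\hline\hline
Chain level & $c(\psi)$ is admissible & every admissible map occurs\\
\hline
Upper bound for $b^\psi_k$ & $E_k(m,v)$ & $E_k(m,v^+)$\\
\hline
Lower bound for $b^\psi_k$ & $E_k(b,v)$ & $E_k(b,v^-)$\\
\hline
Possible ranks & necessary conditions & exactly the solutions of \eqref{system}\\
\hline
Gaps $Q_j$ & zero for perfect $f$ & least value given by \eqref{gap}\\
\hline
\end{tabular}
\end{center}
\caption{Comparison with \cite{CTT}. The first, fourth and fifth entries of the last column assume $n\geq 3$, $\ell\geq2$ and $f$ ordered.}\label{Tab}
\end{table}

Let us record where the ideas come from. Changing $c(\psi)$ by a localized one-form, or by a local change of metric, appears in \cite{CTT} after Corollary 1.4 and in Examples 4.5 and 4.7. Our way of creating flow lines is the standard isotopy of attaching spheres from handle theory \cite[Lemma 4.7]{Milnor}. The spiral in Lemma \ref{spiral} is modeled on the twist of Nash \cite{Nash}. Lemma \ref{block} is an elementary instance of the rank completion problems studied in \cite{CJRW}. A related result of Usher \cite{Usher} realizes the numbers $\rho_k$ as the maximal ranks of matrices of corrected linking numbers.

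The paper is organized as follows. Section 2 proves Theorem \ref{Real}. Section 3 derives Theorems \ref{Ineq} and \ref{Complete} and Corollary \ref{Exact}. Section 4 works out examples on projective spaces. The facts we need about isotopies and level sets are in Appendix A, and the linear algebra is in Appendix B.

\section{Realization of cone Morse complexes}

\subsection{Preliminaries: moduli spaces and $c(\psi)$}

Let $U_q$ and $S_q$ be the unstable and stable manifolds of $-\nabla f$, so that $\CM(r,q)=U_r\cap S_q$. We call $(r,q)$ {\bf joined} if $\CM(r,q)\neq\emptyset$. Let $\Hom^j$ be the space of linear maps $C^\bullet\to C^{\bullet+j}$, with differential
\[Dh=\del h-(-1)^jh\del\,,\qquad D^2=0\,.\]
We use the orientation conventions of \cite{CTT} and the following known facts.
\begin{itemize}
\item[(F1)] The map $\mP\phi=\sum_q\big(\int_{\overline{U_q}}\phi\big)q$ is a quasi-isomorphism from the de Rham complex to $C^\bullet$ \cite[Theorem 2.9]{BZ}.
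\item[(F2)] For every form $\alpha$, we have $Dc(\alpha)=-c(d\alpha)$ \cite[Lemma A.1]{CTT}.
\item[(F3)] For closed $\psi$, the map $c(\psi)$ induces multiplication by $[\psi]$ under (F1) \cite[Section 3.5]{AB}, \cite{Viterbo}.
\item[(F4)] The spaces $\CM(r,q)$, including the points $\CM(q,q)$, partition $M$ into embedded submanifolds of dimension $\ind r-\ind q$. The closure of each adds only points of moduli spaces of smaller dimension. This is the compactness theorem for broken flow lines; see \cite[Chapter 3]{AD}.
\item[(F5)] A gradient field of $f$ can be made Morse-Smale by a $C^1$-small change of the metric supported away from the critical points. Transverse connecting flow lines persist under such changes \cite{Smale1}, \cite[Section 2.2]{AD}.
\end{itemize}
Facts (F1)--(F3) are stated in \cite{CTT} for all Morse-Smale pairs. Our constructions never alter a metric near a critical point. A reader who prefers metrics that are Euclidean in Morse charts may therefore assume this everywhere except in Remark \ref{compat}.

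We note two consequences of (F4). First, if $N$ is a moduli space, then every point of $N$ has a neighborhood that meets no other moduli space of dimension at most $\dim N$. Second, every critical point $r$ is joined to some local minimum, because the spaces $\CM(r,q)$ with $\ind q>0$ have positive codimension in $U_r$. In the same way, some local maximum is joined to $r$.

\subsection{Joining the critical points}

The entry $(r,q)$ of $c(\alpha)$ vanishes unless $(r,q)$ is joined. So we start by producing as many flow lines as we can.

\begin{lem}\label{join}
Let $n\geq3$ and let $f$ be ordered. There is a Morse-Smale metric $g_0$ for which $(r,q)$ is joined whenever $\ind r>\ind q$ and $(\ind r,\ind q)\neq(1,0),(n,n-1)$. It can be taken to agree with any given metric near the critical points.
\end{lem}

\begin{proof}
Among the Morse-Smale metrics that agree with the given one near the critical points, choose $g_0$ with the largest number of joined pairs. Suppose that a pair $(r,q)$ as in the statement is not joined. The conditions on the indices allow us to pick $j$ with
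\[\max\{\ind q,1\}\leq j\leq\min\{\ind r-1,\,n-2\}\,.\]
By Lemma \ref{conn}, the level $L=L_j$ is connected. The submanifolds $U_r\cap L$ and $S_q\cap L$ are non-empty, since $r$ is joined to a minimum and a maximum is joined to $q$. Their dimensions are $\ind r-1\geq1$ and $n-\ind q-1\geq1$, and the sum of these is at least $\dim L$.

Select one flow line for each joined pair of distinct critical points, and let $F$ be the finite set of points where these lines cross $L$. Since $\dim L\geq2$, the manifold $L\setminus F$ is connected. Choose $x\in (U_r\cap L)\setminus F$ and $y\in (S_q\cap L)\setminus F$. Lemma \ref{homog} gives an isotopy, compactly supported in $L\setminus F$, whose end map $\phi$ satisfies
\[\phi(x)=y\,,\qquad d\phi\big(T_x(U_r\cap L)\big)+T_y(S_q\cap L)=T_yL\,.\]
Insert this isotopy in a thin collar of $L$ by Lemma \ref{insert}. The part of $U_r$ above the collar and the part of $S_q$ below it do not change, so the new metric has a transverse flow line from $r$ to $q$. The metric is also unchanged near the closures of the selected flow lines, so these remain transverse. By (F5), a small perturbation is Morse-Smale and keeps all these connections. It has more joined pairs than $g_0$, a contradiction.
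\end{proof}

For the rest of this section, $g_0$ is a metric as in Lemma \ref{join}. The two excluded index pairs cannot be handled in general, since a point of index one is joined to at most two minima. The next lemma shows that they do no harm.

\begin{lem}\label{support}
Let $\ell\geq2$. For every $h\in\Hom^{\ell-1}$ there is an $h'\in\Hom^{\ell-1}$ with $Dh'=Dh$ whose matrix entries $h'_{rq}$ vanish unless $(r,q)$ is joined.
\end{lem}

\begin{proof}
For $\ell\geq3$, take $h'=h$. Let $\ell=2$. Only the components of $h$ on $C^0$ and $C^{n-1}$ need to be corrected.

By (F1), the kernel of $\del$ on $C^0$ is spanned by $\mP(1)$, in which every minimum has coefficient $\pm1$. For each $r$ of index one, choose a minimum $q(r)$ to which it is joined. There is a map $h_0:C^0\to C^1$, with non-zero entries only in the positions $(r,q(r))$, that agrees with $h$ on $\mP(1)$. Then $h-h_0$ vanishes on $\ker\del\cap C^0$. Hence $h-h_0=\beta\del$ on $C^0$ for some $\beta:C^1\to C^1$.

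Next, each maximum $r$ equals $\pm\mP(\nu)$ for an $n$-form $\nu$ of integral one supported in the open set $U_r$. Hence $C^n=\im\del\oplus\R r$. For each $q$ of index $n-1$, choose a maximum $r(q)$ joined to it, and write
\[h(q)=\del\gamma(q)+\lambda_q\,r(q)\,.\]
This defines a linear map $\gamma:C^{n-1}\to C^{n-1}$.

Extend $\beta$ and $\gamma$ by zero to elements of $\Hom^0$, and put $h'=h+D\beta-D\gamma$. Then $Dh'=Dh$. The map $D\beta$ is supported on $C^0\oplus C^1$, and $D\gamma$ is supported on $C^{n-2}\oplus C^{n-1}$. Because $n\geq3$, we get $h'=h_0$ on $C^0$ and $h'(q)=\lambda_q r(q)$ on $C^{n-1}$. In the remaining degrees all pairs are joined.
\end{proof}

\subsection{Varying the form}

\begin{proof}[Proof of Theorem \ref{Real}(a)]
By (F2) and (F3), $c(\psi)$ is admissible. By Lemmas \ref{htpy} and \ref{support}, we can write $u=c(\psi)+Dh'$ with $h'$ supported on joined pairs.

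Let $N=\CM(r,q)$ be a non-empty moduli space of dimension $\ell-1$. Choose an open set that meets $N$ and meets no other moduli space of dimension at most $\ell-1$. Let $\alpha_N$ be an $(\ell-1)$-form compactly supported in this set with $\int_N\alpha_N=-h'_{rq}$. All other entries of $c(\alpha_N)$ vanish. So $\alpha=\sum_N\alpha_N$ has $c(\alpha)=-h'$, and (F2) gives
\[c(\psi+d\alpha)=c(\psi)-Dc(\alpha)=u\,.\qedhere\]
\end{proof}

\subsection{Varying the metric}

Let $\Phi$ be a diffeomorphism that preserves $f$ and is the identity near the critical points. It carries the flow lines of $g_0$ to those of $\Phi_*g_0$, together with all orientations. So $\Phi_*g_0$ is Morse-Smale, it has the same Morse differential, and
\begin{equation}\label{nat}
c_{\Phi_*g_0}(\psi)=c_{g_0}(\Phi^*\psi)\,.
\end{equation}
We therefore try to produce the forms $\alpha_N$ of the previous proof by flowing $\psi$ along the level sets of $f$. The difficulty is that $\int_N\alpha_N$ may have to be large, while the flow must stay in a small chart. We overcome it by winding $N$ into a tight spiral.

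\begin{lem}\label{spiral}
Let $2\leq\ell\leq n-1$, and let
\[W=\{(t,y,z)\in\R\times\R^{\ell-2}\times\R^{n-\ell+1}:\ |(t,y)|<\delta,\ |z|<\delta\}\,,\qquad N=W\cap\{z=0\}\,.\]
Let $\psi$ be a closed $\ell$-form on $W$ such that
\[p:=\psi(\del_{z_1},\del_{z_2},\del_{y_1},\dots,\del_{y_{\ell-2}})>0\]
everywhere. For every $\lambda\in\R$, there are a compactly supported diffeomorphism $\Phi$ of $W$ preserving $t$ and a compactly supported $(\ell-1)$-form $\alpha$ such that
\[\Phi^*\psi=\psi+d\alpha\,,\qquad\int_N\alpha=\lambda\,.\]
\end{lem}

\begin{proof}
Orient $N$ by the coordinates $(t,y)$; the opposite orientation only changes the sign of $\lambda$. Choose a function $\chi(t,y)\not\equiv0$ with compact support in $\{|(t,y)|<\delta\}$ and $0\leq\chi\leq\delta/2$. Choose $\eta(z)$ with compact support in $\{|z|<\delta\}$ and equal to one for $|z|\leq\delta/2$. For $\kappa\in\R$, put
\[e=\cos(\kappa t)\,\del_{z_1}+\sin(\kappa t)\,\del_{z_2}\,,\qquad e^\perp=-\sin(\kappa t)\,\del_{z_1}+\cos(\kappa t)\,\del_{z_2}\,.\]
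Let $\Phi_s$ be the flow of $Y=\eta\chi e$. It preserves $t$, and Cartan's formula gives
\[\Phi_1^*\psi=\psi+d\alpha\,,\qquad\alpha=\int_0^1\Phi_s^*(\iota_Y\psi)\,ds\,.\]
For $0\leq s\leq1$ we have $\Phi_s(t,y,0)=(t,y,s\chi e)$. Hence, along $N$,
\[d\Phi_s(\del_t)=\del_t+s\chi_t\,e+s\kappa\chi\,e^\perp\,,\qquad d\Phi_s(\del_{y_i})=\del_{y_i}+s\chi_{y_i}e\,.\]
The terms proportional to $e$ are annihilated by $\iota_Y\psi$. Since $e\wedge e^\perp=\del_{z_1}\wedge\del_{z_2}$, we obtain
\begin{equation}\label{flux}
\int_N\alpha=\int_0^1\!\!\int_N\Big[\chi\,\psi(e,\del_t,\del_{y_1},\dots,\del_{y_{\ell-2}})+\kappa\,s\chi^2p\Big]\,dt\,dy\,ds\,,
\end{equation}
with $\psi$ and $p$ evaluated at $(t,y,s\chi e)$.

Where $\chi\neq0$, this point lies in a compact subset of $W$ that does not depend on $\kappa$. On that set, $\psi$ is bounded and $p$ is bounded below by a positive constant. So the first term of \eqref{flux} is bounded in $\kappa$, and the second tends to $\pm\infty$ as $\kappa\to\pm\infty$. The integral is continuous in $\kappa$, and therefore takes the value $\lambda$.
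\end{proof}

\begin{proof}[Proof of Theorem \ref{Real}(b)]
Visibility forces $\ell\leq n-1$. We use the levels $L_k$ of Definition \ref{defs}(iii), and $N$ ranges over the non-empty moduli spaces of $g_0$ of dimension $\ell-1$.

\medskip
\noindent\textit{Step 1: Placing $\psi$ in good position.}
Each $N=\CM(r,q)$ crosses $L_k$ transversally, where $k=\ind q$. Choose $x_N\in N\cap L_k$, and let $V_N=T_{x_N}(N\cap L_k)$, a space of dimension $\ell-2$. The points $x_N$ are distinct.

By visibility, we can choose distinct points $x_N'$, each in the same component of $L_k$ as $x_N$, and $\ell$ vectors tangent to $L_k$ at $x_N'$ on which $\psi$ is non-zero. Let $V_N'$ be the span of the last $\ell-2$ of these vectors. Lemma \ref{homog}, applied to each component, gives an isotopy $\phi_s$ of $L_k$ that takes every $(x_N,V_N)$ on this level to $(x_N',V_N')$. Extend it to a collar of $L_k$ by $(x,t)\mapsto(\phi_{\tau(t)}(x),t)$, where $t=f-a_k$ and $\tau$ is a bump function with $\tau(0)=1$.

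Doing this for all $k$ gives a diffeomorphism $\Phi_0$ that preserves $f$, is the identity near the critical points, and is isotopic to the identity. The form $\psi'=\Phi_0^*\psi$ is cohomologous to $\psi$. At each $x_N$, it is non-zero on two suitable vectors tangent to $L_k$ followed by a basis of $V_N$.

\medskip
\noindent\textit{Step 2: Choosing charts.}
The restriction of $f$ to $N$ is a submersion. So there are coordinates $(t,y,z)$ centered at $x_N$ in which $t=f-a_k$ and $N=\{z=0\}$. By Step 1, after a linear change of the coordinates $z$, we have
\[\psi'(\del_{z_1},\del_{z_2},\del_{y_1},\dots,\del_{y_{\ell-2}})>0\quad\text{at }x_N\,.\]
Shrinking, we get pairwise disjoint charts $W_N$ in which Lemma \ref{spiral} applies to $\psi'$. We may assume that $W_N$ meets no moduli space of dimension at most $\ell-1$ other than $N$.

\medskip
\noindent\textit{Step 3: Inserting the spirals.}
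As in part (a), write $u=c_{g_0}(\psi')+Dh'$ with $h'$ supported on joined pairs. For $N=\CM(r,q)$, Lemma \ref{spiral} gives $\Phi_N$ and $\alpha_N$ supported in $W_N$ with $\int_N\alpha_N=-h'_{rq}$. Put $\Phi=\Phi_0\circ\prod_N\Phi_N$. The supports of the $\Phi_N$ are disjoint, so
\[\Phi^*\psi=\psi'+d\sum_N\alpha_N\,,\qquad c_{g_0}\Big(\sum_N\alpha_N\Big)=-h'\,.\]
By (F2), $c_{g_0}(\Phi^*\psi)=u$. By \eqref{nat}, the metric $g=\Phi_*g_0$ has the required properties.
\end{proof}

\begin{rmk}
One metric can realize prescribed admissible maps for several closed forms at once, provided their degrees are distinct, at least two, and the forms are visible on the same levels. Carry out Steps 1 and 2 for all degrees together, and Step 3 in order of increasing degree. A spiral inserted for degree $\ell$ changes a closed form of degree $\ell'<\ell$ by $d\alpha$, where $\alpha$ is supported away from the moduli spaces of dimension $\ell'-1$. Thus $c(\alpha)=0$, and the earlier choices are not disturbed. For example, on a symplectic manifold the operators $c(\om^p)$, $1\leq p<n/2$, can be prescribed independently.
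\end{rmk}

\begin{rmk}\label{compat}
For a symplectic form $\om$, the metric in Theorem \ref{Real}(b) can be taken compatible with $\om$. Choose $g_0$, and hence $g$, compatible near the critical points. Away from them, let $X=\nabla_gf$ and define $X'$ by $df=\om(\cdot,X')$. Then $\om(X,X')=df(X)>0$. Set $JX=X'$ and $JX'=-X$. On the symplectic complement of this plane, extend the compatible complex structure given near the critical points, which is possible because the space of choices is contractible. The metric $\om(\cdot,J\cdot)$ has the same gradient field as $g$.
\end{rmk}

\begin{rmk}
Part (b) has no analogue for $\ell=n$. The entries of $c_g(\psi)$ are then bounded by $\int_M|\psi|$ for all $g$, whereas the admissible maps form an unbounded set once $m_0m_n>1$. For $\ell=1$ our method does not apply, because the operator $c(\alpha)$ of a function $\alpha$ is diagonal.
\end{rmk}

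\section{Cone Morse inequalities and their exactness}

With Theorem \ref{Real} in hand, the possible ranks of $c(\psi)$ can be found by linear algebra. We first determine the ranks of all admissible maps.

\begin{prop}\label{ranks}
For any Morse-Smale pair and any $\ell\geq1$, a sequence of integers $(v_k)$ is the rank sequence of an admissible map if and only if it satisfies \eqref{system}. Both $v=r$ and $v=v^{\max}$ are such sequences.
\end{prop}

\begin{proof}
We use the block form \eqref{blockform}. An admissible map is given by arbitrary maps $X_k:A^k\to A^{k+\ell}$ and arbitrary off-diagonal blocks, which are independent for different $k$. If $x_k=\rk X_k$, its diagonal blocks on $C^k$ have ranks $x_{k-1}$, $r_k$ and $x_k$. By Lemma \ref{block}, $(v_k)$ occurs exactly when there are integers $0\leq x_k\leq\min\{\rho_k,\rho_{k+\ell}\}$ such that, for all $k$,
\begin{align}
v_k&\geq x_{k-1}+r_k+x_k\,,\label{lo}\\
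v_k&\leq\min\{\,x_{k-1}+b_k+\rho_k,\ \ \rho_{k+\ell-1}+r_k+\rho_k,\ \ \rho_{k+\ell-1}+b_{k+\ell}+x_k\,\}\,.\label{hi}
\end{align}

Suppose such $x_k$ exist. The third bound of \eqref{hi} in degree $k$ and the first bound in degree $k+1$ give $x_k\geq\xi_k$. So \eqref{lo} implies the left half of \eqref{system}. The right half follows from \eqref{hi} and \eqref{rho}.

Conversely, assume \eqref{system} and take $x_k=\xi_k$. Then \eqref{lo} and \eqref{hi} follow from \eqref{system} and the definition of $\xi_k$. It remains to check that $\xi_k\leq\min\{\rho_k,\rho_{k+\ell}\}$. There are two non-trivial terms in \eqref{xi}.
\begin{itemize}
\item The number $v_k-b_{k+\ell}-\rho_{k+\ell-1}$ is at most $\rho_{k+\ell}$ because $v_k\leq m_{k+\ell}$. It is at most $\rho_k$ because $v_k\leq r_k+\rho_k+\rho_{k+\ell-1}$ and $r_k\leq b_{k+\ell}$.
\item The number $v_{k+1}-b_{k+1}-\rho_{k+1}$ is at most $\rho_k$ because $v_{k+1}\leq m_{k+1}$. It is at most $\rho_{k+\ell}$ because $v_{k+1}\leq r_{k+1}+\rho_{k+1}+\rho_{k+\ell}$ and $r_{k+1}\leq b_{k+1}$.
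\end{itemize}

Finally, the choice $x_k=0$ allows $v=r$. For the choice $x_k=\min\{\rho_k,\rho_{k+\ell}\}$, the right side of \eqref{hi} equals $v_k^{\max}$, again because $r_k\leq\min\{b_k,b_{k+\ell}\}$. By Lemma \ref{block}, this value is attained for every $k$.
\end{proof}

To pass from ranks to cone cohomology, we use two identities. If $x$ is a sequence with $x_{-\ell}=0$, then $b_k^\psi=E_k(b,r)$ gives
\begin{equation}\label{tele}
\begin{aligned}
E_k(b,x)-b_k^\psi&=(r-x)_{k-\ell}+(r-x)_{k-\ell+1}\,,\\
\sum_{k=0}^j(-1)^{j-k}\big(E_k(b,x)-b_k^\psi\big)&=(r-x)_{j-\ell+1}\,.
\end{aligned}
\end{equation}
Also, \eqref{rho} shows that
\begin{equation}\label{shift}
E_k(m,x)=E_k(b,\tilde x)\,,\qquad\text{where}\quad\tilde x_k=x_k-\rho_k-\rho_{k+\ell-1}\,.
\end{equation}
Together they give an exact expression for the gaps:
\begin{equation}\label{Qform}
Q_{k+\ell-1}=r_k+\rho_k+\rho_{k+\ell-1}-v_k\,.
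\end{equation}

\begin{proof}[Proof of Theorem \ref{Ineq}]
Since $c(\psi)$ is admissible, Proposition \ref{ranks} gives $r_k\leq v_k^-$.

For the other bound, fix $i,j\geq0$, and put $p=i+j+1$ and $a=k-i\ell$. The map $c(\psi)^p$ has degree $p\ell$, satisfies $D(c(\psi)^p)=0$, and induces $[\psi]^p$. Apply \eqref{blockform} and the middle bound of Lemma \ref{block} to it:
\[\rk c(\psi)^p|_{C^a}\ \leq\ \rho_{a+p\ell-1}+\rk\,[\psi]^p|_{H^a_{dR}}+\rho_a\,.\]
The map $[\psi]^p$ on $H^a_{dR}$ factors through $[\psi]:H^k_{dR}\to H^{k+\ell}_{dR}$, so its rank is at most $r_k$. Since $a+p\ell-1=k+(j+1)\ell-1$, this proves $w_k\leq r_k$.

The terms of \eqref{wk} vanish when $i$ and $j$ are both large, so $0\leq w_k\leq r_k\leq v_k^-\leq v_k$. In particular $w_{-\ell}=v^-_{-\ell}=0$. By \eqref{shift}, $E_k(m,v^+)=E_k(b,w)$. Now (A) and (B) follow from \eqref{tele} with $x=v^-$ and $x=w$.
\end{proof}

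\begin{proof}[Proof of Theorem \ref{Complete}]
The numbers $m_k$, $b_k$, $\rho_k$ and $r_k$ do not depend on $g$ or $\alpha$. So \eqref{system} is necessary by Proposition \ref{ranks}. If \eqref{system} holds, the same proposition gives an admissible map with these ranks on the Morse complex of $(f,g_0)$. Theorem \ref{Real} realizes this map, with $\alpha=0$ in the visible case. By \eqref{Qform}, all gaps are least when $v=v^{\max}$. Substituting this value and using \eqref{rho} gives \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Exact}]
(a) Necessity is Proposition \ref{ranks}. For sufficiency, take an ordered function $f$ with the given Morse numbers, and choose one point in each component of each $L_k$. Since $\psi\not\equiv0$ and $\ell\leq n-1$, there are arbitrarily many points of $M$ carrying a tangent hyperplane on which $\psi$ is non-zero. By Lemma \ref{homog}, a diffeomorphism $\phi$ of $M$ takes the chosen points, with the tangent spaces of their levels, to such points and hyperplanes. Then $\psi$ is visible to $f\circ\phi^{-1}$, and Theorem \ref{Complete} applies with $\alpha=0$.

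(b) For $0\leq i\leq n-1$, one can insert a cancelling pair of critical points of indices $i$ and $i+1$ \cite[Lemma 8.2]{Milnor}. By \eqref{rho}, this raises $\rho_i$ by one and leaves the other $\rho_k$ unchanged. So there is a Morse function with $\rho_0=\dots=\rho_{n-1}$. By (a), we can realize $v=v^{\max}$ with these Morse numbers. For $1\leq k\leq n-\ell-1$, the four $\rho$'s in \eqref{gap} are equal, so $Q_{k+\ell-1}=0$. The statement about $b_k^\psi$ follows because $E_k(m,v)-b_k^\psi=Q_k+Q_{k-1}$.

(c) For $\ell=2$ and $r=0$, formula \eqref{Qform} reads $Q_k=m_k-b_k-v_{k-1}$.
\end{proof}

By \eqref{Qform} and Proposition \ref{ranks}, the expression \eqref{gap} is a lower bound for $Q_{k+\ell-1}$ for every Morse-Smale pair, ordered or not. On K\"ahler manifolds, this gives a converse to \cite[Corollary 3.5]{CTT}.

\begin{cor}\label{HL}
Let $(M^{2p},\om)$ be a symplectic manifold with the hard Lefschetz property, and let $\psi=\om$. If all the gaps $Q_j$ vanish, then $f$ is perfect.
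\end{cor}

\begin{proof}
We have $r_k=b_k$ for $k\leq p-1$ and $r_k=b_{k+2}$ for $k\geq p-1$. The vanishing of \eqref{gap} then gives $\rho_{k+1}\leq\rho_{k-1}$ for $k\leq p-1$, and $\rho_k\leq\rho_{k+2}$ for $k\geq p-1$. Since $\rho_k=0$ for $k<0$ and for $k\geq 2p$, every $\rho_k$ is zero.
\end{proof}

\section{Examples of projective spaces}

We now show that the bounds of Theorem \ref{Ineq} are strictly stronger than \eqref{old}, and we illustrate when the gaps can be closed. In all the examples, $\ell=2$.

\begin{ex}\label{exlow}{\bf [A strict improvement of the lower bound.]}
On $\mathbb{CP}^2$, add cancelling pairs of indices $(0,1)$ and $(2,3)$ to a perfect Morse function. Then
\[(m_0,\dots,m_4)=(2,1,2,1,1)\,,\qquad(\rho_0,\dots,\rho_3)=(1,0,1,0)\,.\]
The only $\xi_k$ that can be non-zero is $\xi_0=\max\{0,v_0-1,v_1\}$.

For the Fubini-Study form, $r_0=r_2=1$. The inequalities \eqref{old}, together with $v_k\leq\min\{m_k,m_{k+2}\}$, allow four triples:
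\[(v_0,v_1,v_2)=(1,0,1),\quad(2,1,1),\quad(1,1,1),\quad(2,0,1)\,.\]
The system \eqref{system} excludes the last two, and Corollary \ref{Exact}(a) realizes the first two.

For a non-zero exact form, the triple $(1,1,1)$ does occur. The old lower bound is then $b_1^\psi\geq E_1(b,v)=0$. The new one is $b_1^\psi\geq E_1(b,v^-)=1$, which is the true value. In other words, the ranks $v_0=v_1=1$ by themselves show that $\psi$ is exact.
\end{ex}

\begin{ex}\label{exup}{\bf [A strict improvement of the upper bound.]}
Let $\om$ be the Fubini-Study form on $\mathbb{CP}^p$. Take any Morse-Smale pair with one local minimum and one local maximum. Then $\rho_0=\rho_{2p-1}=0$, and $c(\om)^p:C^0\to C^{2p}$ has rank one. Taking $j=p-1-i$ in \eqref{wk} gives $w_{2i}=1=r_{2i}$ for $0\leq i\leq p-1$. All other $r_k$ vanish, so $w=r$. Thus every upper bound in Theorem \ref{Ineq} is an equality, however many critical points there are. By Corollary \ref{HL}, some upper bound in \eqref{old} is strict as soon as $f$ is not perfect.
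\end{ex}

\begin{ex}{\bf [Equality in all degrees without a perfect function.]}
Let $M=\mathbb{RP}^n$ with $n\geq3$ odd. Its homology mod $2$ rules out a Morse function with $m_k=b_k$ for all $k$. For the standard function, $m_k=1$ for $0\leq k\leq n$. Also $\rho_k=1$ for odd $k$ with $1\leq k\leq n-2$, and $\rho_k=0$ otherwise. Every closed two-form is exact, and $v_k^{\max}=\rho_k+\rho_{k+1}$ for all $k$. By Corollary \ref{Exact}(a) and \eqref{Qform}, each non-zero closed two-form admits a Morse-Smale pair for which all the gaps $Q_j$ vanish.
\end{ex}

\begin{ex}\label{exrange}{\bf [The range of degrees in Corollary \ref{Exact}.]}
Let $M=\mathbb{RP}^n\#\mathbb{RP}^n$ with $n\geq3$ odd. Both $H^2(M;\Z)$ and $H^{n-1}(M;\Z)$ are $\Z_2\oplus\Z_2$. By the Smith normal form of the integral Morse differential, the torsion of $H^{k+1}(M;\Z)$ can be generated by $\rho_k$ elements. So $\rho_1\geq2$ and $\rho_{n-2}\geq2$ for every Morse function. The bound \eqref{gap} with $k=0$ and $k=n-2$ gives
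\[Q_1\geq\rho_1-1\geq1\,,\qquad Q_{n-1}\geq\rho_{n-2}-1\geq1\,.\]
Hence equality is impossible in the degrees $\ell-1$ and $n-1$.
\end{ex}

\appendix
\section{Isotopies and level sets}

The three lemmas below are standard. We include the short proofs in the form in which they are used.

\begin{lem}\label{homog}
Let $X$ be a connected manifold of dimension at least two. Let $x_1,\dots,x_s$ be distinct points, let $x_1',\dots,x_s'$ be distinct points, and let $V_i\subset T_{x_i}X$ and $V_i'\subset T_{x_i'}X$ be subspaces with $\dim V_i=\dim V_i'$. There is a compactly supported isotopy from the identity to a map $\phi$ with $\phi(x_i)=x_i'$ and $d\phi(V_i)=V_i'$ for all $i$.
\end{lem}

\begin{proof}
Compactly supported isotopies act transitively on a connected manifold, and the complement of a finite set in $X$ is connected. After a small isotopy, no $x_i$ equals any $x_j'$. We can then move the points one at a time, keeping the others fixed. Since the special orthogonal group is connected and acts transitively on each Grassmannian, the subspaces can be adjusted by rotations that are cut off in disjoint balls around the $x_i'$.
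\end{proof}

\begin{lem}\label{insert}
Let $L=f^{-1}(a)$ be a regular level. Identify a collar of $L$ with $L\times[-\epsilon,\epsilon]$ along the flow lines, so that $f=a+t$. Let $\phi$ be the end map of an isotopy of $L$ supported in a compact set $K$. There is a metric, equal to $g$ outside $K\times(-\epsilon,\epsilon)$, for which the flow line entering at $(x,\epsilon)$ leaves at $(\phi(x),-\epsilon)$.
\end{lem}

\begin{proof}
Parametrize the isotopy as $\phi^t$, equal to the identity near $t=\epsilon$ and to $\phi$ near $t=-\epsilon$. Put $\Theta(x,t)=(\phi^t(x),t)$ and $Y=|\nabla f|^2\,\Theta_*\del_t$. Then $df(Y)>0$, and $Y=\nabla f$ outside a compact subset of $K\times(-\epsilon,\epsilon)$. On the collar, define the new metric to be $g$ on $\ker df$, with $Y$ orthogonal to $\ker df$ and of squared length $df(Y)$. The gradient of $f$ for this metric is $Y$, and the metric equals $g$ wherever $Y=\nabla f$.
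\end{proof}

\begin{lem}\label{conn}
If $f$ is ordered and $1\leq j\leq n-2$, then $L_j$ is connected.
\end{lem}

\begin{proof}
The manifold $M$ is obtained from a collar of $L_j$ by attaching handles of index at least $j+1\geq2$ on the upper side, and handles of index at least $n-j\geq2$ on the lower side. Such handles do not change the number of components, and $M$ is connected.
\end{proof}

\section{Chain maps and their ranks}

Split $C^k=B^k\oplus H^k\oplus A^k$, where $B^k=\im\del\cap C^k$ and $B^k\oplus H^k=\ker\del\cap C^k$. The three summands have dimensions $\rho_{k-1}$, $b_k$ and $\rho_k$, and $\del:A^k\to B^{k+1}$ is an isomorphism.

A map $u\in\Hom^\ell$ with $Du=0$ preserves $\im\del$ and $\ker\del$. So it has the block form
\begin{equation}\label{blockform}
u|_{C^k}=\begin{pmatrix}Y_k&*&*\\0&T_k&*\\0&0&X_k\end{pmatrix},\qquad Y_{k+1}\del=(-1)^\ell\del X_k\ \text{ on }A^k\,,
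\end{equation}
where $T_k$ is the induced map on cohomology. In particular, $\rk Y_{k+1}=\rk X_k$. Conversely, any choice of the $T_k$, the $X_k$ and the starred blocks defines a map with $Du=0$. Indeed, both $\del u$ and $u\del$ vanish on $\ker\del$, and on $A^k$ the equation $Du=0$ is the relation in \eqref{blockform}.

\begin{lem}\label{htpy}
If $z\in\Hom^\ell$ satisfies $Dz=0$ and induces zero on cohomology, then $z=Dh$ for some $h\in\Hom^{\ell-1}$. In particular, any two admissible maps differ by an element of $D\Hom^{\ell-1}$.
\end{lem}

\begin{proof}
Let $\pi$ be the projection onto $H^\bullet$. Let $\sigma$ be $\del^{-1}:B^{k+1}\to A^k$ on $B^\bullet$, and zero on $H^\bullet\oplus A^\bullet$. Then $\del\sigma+\sigma\del=1-\pi$. We also have $\pi z\pi=0$ and $\pi z\del=0$. For $h=\sigma z+(-1)^\ell\pi z\sigma$, we find
\[Dh=(\del\sigma+\sigma\del)z+\pi z\sigma\del=(1-\pi)z+\pi z=z\,.\qedhere\]
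\end{proof}

\begin{lem}\label{block}
Fix maps $Y:B\to B'$, $T:H\to H'$ and $X:A\to A'$ of finite-dimensional vector spaces, with ranks $y$, $r$ and $x$. Consider the block upper triangular maps $B\oplus H\oplus A\to B'\oplus H'\oplus A'$ with diagonal $(Y,T,X)$. Their ranks are exactly the integers from $y+r+x$ to
\[\min\{\,y+\dim H+\dim A,\ \ \dim B'+r+\dim A,\ \ \dim B'+\dim H'+x\,\}\,.\]
\end{lem}

\begin{proof}
The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks. Deleting the last two block columns leaves rank $y$. Deleting the first block row and the last block column leaves rank $r$. Deleting the first two block rows leaves rank $x$. This gives the three upper bounds.

For attainment, choose bases in which each diagonal block is an identity matrix padded with zeros. The first two block rows then contain $p_1=\dim B'-y$ and $p_2=\dim H'-r$ unused rows. The last two block columns contain $q_2=\dim H-r$ and $q_3=\dim A-x$ unused columns. Place entries equal to one in distinct unused rows and columns, with
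\[s_{12}=\min\{p_1,q_2\}\,,\qquad s_{23}=\min\{p_2,q_3\}\,,\qquad s_{13}=\min\{p_1-s_{12},\,q_3-s_{23}\}\]
of them in the blocks $(1,2)$, $(2,3)$ and $(1,3)$ respectively. Each entry raises the rank by one. Their total number is
\[\min\{p_1+s_{23},\,q_3+s_{12}\}=\min\{q_2+q_3,\ p_1+q_3,\ p_1+p_2\}\,.\]
Adding $y+r+x$ gives the stated maximum. Placing the entries one at a time gives all the intermediate ranks.
\end{proof}

\end{document}
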